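\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman*)}

\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oB}{\mathrm{B}}
\newcommand{\oC}{\mathrm{C}}
\newcommand{\oG}{\mathrm{G}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\oK}{\mathrm{K}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\Hp}{\mathrm{H}^{(p)}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\BlockDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
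\newcommand{\sfr}{\mathrm{sfr}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{A sign argument in pseudoisotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich proved that the classifying space of the group of pseudoisotopies of a $2n$-disc
agrees with the looped algebraic $K$-theory of the integers, $p$-locally for large primes and
in degrees up to about $2n$. We give a short proof of this theorem with the same ranges. Like
the original, it rests on the work of Botvinnik--Perlmutter on handlebodies, but it needs no
computation of mapping class groups, no Lie models, and no theory of block diffeomorphisms with
tangential structures.
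\end{abstract}

\maketitle

The group $\oC(D^{2n})$ of \emph{pseudoisotopies}, or \emph{concordances}, of a closed disc
consists of the diffeomorphisms of $D^{2n}\times[0,1]$ that are the identity on
$D^{2n}\times\{0\}\cup\partial D^{2n}\times[0,1]$. In high dimensions it is connected by a
theorem of Cerf \cite{Cerf}, and the theorems of Igusa \cite{Igusa} and
Waldhausen--Jahren--Rognes \cite{WJR} express its homotopy groups through algebraic $K$-theory
in degrees up to roughly $2n/3$. Krannich \cite{Krannich} found a route to $K$-theory that uses
neither of the last two results and, at large primes, reaches three times as far. The purpose
of this note is to give a short proof of his theorem.

\begin{bigthm}[Krannich]\label{thm:main}
For every $n>3$ there is a nilpotent space $X$ with maps
\[\BC(D^{2n})\lra X\longleftarrow\Omega^{\infty+1}_0\oK(\bfZ)\]
that are $p$-locally $\min(2n-4,2p-4-n)$-connected for every prime $p$.
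\end{bigthm}

\begin{nrem}
We also recover the better bound for the right-hand map from \cite[Thm\,5.1]{Krannich}; see
Theorem~\ref{thm:technical}. No result of \cite{Krannich} is used.
\end{nrem}

\subsection*{Idea of proof}
Let $\cM_g$ be the moduli space of stably framed handlebodies
$V_g=\natural^g(S^n\times D^{n+1})$, relative to a disc in the boundary. By a theorem of
Botvinnik and Perlmutter, $\cM_\infty$ has no reduced $p$-local homology in our range. We
consider maps
\[\cM_g\lra P_g\lra\oB G_g\lra\BGL_g(\bfZ),\]
where $P_g$ remembers only the homotopy type of $V_g$ and its boundary, and $G_g$ is the image
of the action on the middle homology of the boundary. The theorem follows once we know that,
in $p$-local homology in a range and for $g\to\infty$, the fibre of the first map is
$\BC(D^{2n})$ and the other two maps are isomorphisms. Each of these three facts can be proved
without determining the objects involved.
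\begin{enumerate}
\item For the first map, it suffices to handle framings on the surgery structure space. There
they are the trivialisations of a normal bundle (Section~\ref{sec:surgery}).
\item The kernel of $G_\infty\to\GL_\infty(\bfZ)$ is \emph{some} submodule of
$\bfZ^\infty\otimes\bfZ^\infty$. Every such submodule comes from a polynomial functor, so
Betley's vanishing theorem applies whichever one it is (Section~\ref{sec:mcg}).
\item About the higher homotopy groups of $P_g$ we need little more than a sign: a lift of
$-1\in G_g$ acts on them with eigenvalue $-1$. This can be read off from the degrees of
Whitehead products in a single exact sequence (Section~\ref{sec:haut}).
\end{enumerate}

\subsection*{Relation to earlier work}
The overall strategy is Krannich's. This includes the choice of stably framed handlebodies, the
appeal to the theorems of Botvinnik--Perlmutter and Betley, and the use of a diffeomorphism
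inducing $-1$ together with the ``centre kills'' argument. The combination of Morlet's lemma
with surgery goes back to Berglund--Madsen \cite{BM1} and Randal-Williams \cite{RW}, and our
treatment of monodromy is a variant of the one in \cite[§4]{RW}. Stable vector bundles on block
bundles were constructed by Ebert and Randal-Williams \cite{ERW}.

The contribution of this note lies in the shortcuts (i)--(iii). The first replaces the block
derivative map and the moduli spaces of framed block bundles of
\cite[§§1--2, App.\,A]{Krannich}. The second replaces the determination of mapping class groups
from Wall's classification in \cite[§3]{Krannich}. The third replaces the derivation Lie
algebras and $p$-local models for mapping spaces of \cite[§4, App.\,B]{Krannich}. Those results
have an interest of their own, and we do not recover them. Krannich and Randal-Williams
\cite{KRW} later obtained the rational homotopy groups of $\BC(D^{2n})$ in a larger range, using
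self-embeddings and multiple disjunction, and Lobo Fernandes and Muñoz-Echániz \cite{LFME}
treated solid tori with the help of trace methods. Both results are rational. We know of no other
proof of the $p$-local statement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We fix $n\ge4$, and for a prime $p$ we set
\[N=\min(2n-4,\,2p-4-n)\qquad\text{and}\qquad\Hp_*(-)=\oH_*(-;\bfZ_{(p)}).\]
In Sections~\ref{sec:surgery} and~\ref{sec:haut} we assume $N\ge1$, which forces $p\ge5$. A map
is \emph{homologically $c$-connected} if its relative groups $\Hp_j$ vanish for $j\le c$. A map
of nilpotent spaces is \emph{$p$-locally $c$-connected} if its $p$-localisation is
$c$-connected. When both localisations are simply connected, the two notions agree by
Whitehead's theorem. A \emph{$p'$-group} is a finite group of order prime to $p$. If such a
group is the deck group of a regular covering, then $\Hp_*$ of the base is the module of
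coinvariants of $\Hp_*$ of the cover.

\subsection{Handlebodies and their moduli spaces}\label{sec:spaces}
Fix a $2n$-disc $D\subset\partial V_g$ and let $W_{g,1}$ be the closure of
$\partial V_g\setminus D$. We write $\Diff_D(V_g)$ for the group of diffeomorphisms that are the
identity near $D$, and $\cA_g$ for the monoid of homotopy automorphisms of the pair
$(V_g,W_{g,1})$ that fix $D$ pointwise. As a hypersurface in $\bfR^{2n+2}$, the manifold
$V_1=S^n\times D^{n+1}$ has a stable framing, and boundary connected sum gives a stable framing
$\ell$ of $V_g$. Let $\BDiff^{\sfr}_D(V_g)$ be the homotopy quotient by $\Diff_D(V_g)$ of the
space of stable framings that agree with $\ell$ on $D$. We use the following notation.
\begin{itemize}
\item $\cM_g\subset\BDiff^{\sfr}_D(V_g)$ is the component of $\ell$.
\item $P_g\to\oB\cA_g$ is the covering that corresponds to the image of
$\pi_1\cM_g\to\pi_0\cA_g$.
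\item $F_g$ is the homotopy fibre of $\cM_g\to P_g$. It is connected, and is the base component
of the homotopy fibre of $\cM_g\to\oB\cA_g$.
\item $G_g\subset\Aut(\oH_n(W_{g,1}))$ is the image of $\pi_1\cM_g$. It preserves the
intersection form and the Lagrangian $L_g=\ker(\oH_n(W_{g,1})\to\oH_n(V_g))\cong\bfZ^g$, so it
maps to $\GL(L_g)=\GL_g(\bfZ)$.
\end{itemize}
Boundary connected sum defines maps $\cM_g\times\cM_h\to\cM_{g+h}$, and compatible maps for
$P_g$, $F_g$, $G_g$ and $\GL_g(\bfZ)$. Summing with $V_1$ gives stabilisation maps, whose
homotopy colimits we indicate by a subscript $\infty$. For $g=0$, both $\cA_0$ and the space of
framings are contractible, so smoothing corners gives
\[F_0\simeq\cM_0\simeq\BDiff_D(D^{2n+1})\simeq\BC(D^{2n}).\]
This space is simply connected by \cite{Cerf}.

\subsection{Results from the literature}\label{sec:inputs}
Stable framings correspond to the tangential structure $\oO/\oO(2n+1)\to\BO(2n+1)$, whose source is
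$2n$-connected. For this structure, \cite[Thm\,A*]{BP} reads as follows.

\begin{thm}[Botvinnik--Perlmutter]\label{thm:BP}
There is an integral homology isomorphism
\[\operatorname{hocolim}_g\BDiff^{\sfr}_D(V_g)\lra
Q:=\Omega^\infty_0\Sigma^\infty_+\big(\oO/\oO(2n+1)\big).\]
\end{thm}

For a compact manifold $M$, let $\Phi(M)=\BlockDiff_\partial(M)/\Diff_\partial(M)$ be the
quotient of block diffeomorphisms by diffeomorphisms, both fixing the boundary. We need Morlet's
lemma of disjunction for two $(n-1)$-connected manifolds.

\begin{thm}[{\cite[p.\,29, Cor.\,3.2]{BLR}}]\label{thm:Morlet}
The maps $\Phi(D^{2n+1})\to\Phi(V_g)$ and $\Phi(D^{2n})\to\Phi(W_{g,1})$ induced by including a
disc are $(2n-4)$-connected.
\end{thm}

From surgery theory we need the simply connected $\pi$-$\pi$-theorem.

\begin{thm}[{\cite[Thm\,3.3, Ch.\,10]{Wall}}]\label{thm:pipi}
Let $(M;\partial_0M,\partial_1M)$ be a compact smooth triad of dimension at least $6$ such that
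$M$ and $\partial_1M$ are $1$-connected. Then the normal invariant is a bijection from the smooth
structure set of $M$ relative to $\partial_0M$ to $[M/\partial_0M,\oG/\oO]_*$.
\end{thm}

By definition, the normal invariant of a structure $h\colon M\to E$ maps under $\oG/\oO\to\BO$ to
the difference $h^*\nu_E-\nu_M$ of stable normal bundles, up to a sign convention.

\begin{thm}[{\cite[Thm\,4.2]{Betley}, see also \cite[Thm\,F.3]{DV}}]\label{thm:Betley}
Let $T$ be a functor of finite degree from finitely generated free abelian groups to abelian
groups, with $T(0)=0$. Then
$\oH_*(\GL_\infty(\bfZ);\operatorname{colim}_gT(\bfZ^g))=0$.
\end{thm}

Subfunctors of tensor powers have finite degree. Finally, let $p$ be odd. Serre \cite{Serre}
showed that for $m\ge3$ and $m<j<m+2p-3$, the group $\pi_j(S^m)_{(p)}$ vanishes unless $m$ is
even and $j=2m-1$, in which case it is generated by the Whitehead square. Together with Hilton's
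theorem \cite{Hilton}, this gives:

\begin{thm}[Hilton, Serre]\label{thm:HS}
Let $p$ be odd.
\begin{enumerate}
\item The stable stem $\pi^s_j$ is a $p'$-group for $0<j<2p-3$.
\item Let $Y$ be a finite wedge of $n$-spheres and $1<j<n+2p-3$. Then $\pi_j(Y)_{(p)}$ vanishes
unless $j=r(n-1)+1$ for some $r\ge1$, in which case it is spanned by iterated Whitehead products
of $r$ classes in $\pi_n(Y)$.
\end{enumerate}
\end{thm}

\section{Surgery theory and framed handlebody bundles}\label{sec:surgery}
This section identifies the fibre of $\cM_g\to P_g$ in a range, first on homotopy groups and then
on homology.

\begin{lem}\label{lem:fibre}
The group $\pi_1F_g$ is a $p'$-group, and the lift of the stabilisation map $F_0\to F_g$ to the
universal cover of $F_g$ is $p$-locally $N$-connected.
\end{lem}

\begin{proof}
Let $S_g$ be the base component of the homotopy fibre of $\BDiff_D(V_g)\to\oB\cA_g$, and let
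$\widetilde S_g$ be its block analogue. Since block and ordinary homotopy automorphisms are
equivalent, the homotopy fibre of $S_g\to\widetilde S_g$ is the connected space
\[\Phi_g=\BlockDiff_D(V_g)/\Diff_D(V_g).\]

\emph{Step 1: Disjunction.} Restriction to the boundary gives fibre sequences
\[\Phi(V_g)\lra\Phi_g\lra\Phi(W_{g,1})\]
that are compatible with stabilisation. Not all diffeomorphisms of $W_{g,1}$ extend over $V_g$,
but this does not affect the base, because extendability depends only on the concordance class. By
Theorem~\ref{thm:Morlet} and the five lemma, $\Phi_0\to\Phi_g$ is $(2n-4)$-connected.

\emph{Step 2: Framings.} We use the usual semi-simplicial model of the block structure space
(\cite{Quinn}, \cite[Ch.\,17A]{Wall}), of which $\widetilde S_g$ is the base component. A
$k$-simplex is a compact manifold with corners $E\subset\Delta^k\times\bfR^\infty$, transverse to
the faces, with a face-preserving homotopy equivalence of triads $h\colon\Delta^k\times V_g\to E$
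that is a fixed standard embedding near $\Delta^k\times D$. The subcomplex $S_g$ is given by
asking that $E\to\Delta^k$ be a smooth bundle and that $h$ be a map over $\Delta^k$.

By transversality, the normal bundle $\nu_E$ of $E$ in $\Delta^k\times\bfR^\infty$ restricts on
each face of $E$ to the normal bundle of that face. The bundles $h^*\nu_E$ therefore glue to a
stable vector bundle on $\widetilde S_g\times V_g$, trivialised over $\widetilde S_g\times D$. It
is classified by a map
\[\nu\colon\widetilde S_g\lra\Map_*(V_g/D,\BO),\]
which we make pointed using $\ell$. Let $\widetilde F_g$ be the base component of its homotopy
fibre. Over $S_g$, the bundle $\nu_E$ is a stable inverse of the vertical tangent bundle, so
trivialising it amounts to choosing a stable framing. Hence $F_g$ is the base component of the
homotopy fibre of $\nu|_{S_g}$, and we obtain fibre sequences
\begin{equation}\label{eq:fibre}
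\Phi_g\lra F_g\lra\widetilde F_g.
\end{equation}
The construction is compatible with gluing on the framed manifold $V_1$, so these sequences are
compatible with stabilisation.

\emph{Step 3: Surgery.} For $k\ge1$, the group $\pi_k\widetilde S_g$ is the structure set of the
triad
\[(D^k\times V_g;\ \partial D^k\times V_g\cup D^k\times D,\ D^k\times W_{g,1}),\]
and $\nu_*$ sends a structure $h$ to $h^*\nu_E$, trivialised over the first boundary piece. As
$V_g/D\simeq\vee^gS^n$, Theorem~\ref{thm:pipi} identifies $\nu_*$, up to sign, with the sum of $g$
copies of $\pi_{n+k}(\oG/\oO)\to\pi_{n+k}(\BO)$. The homotopy fibre of $\oG/\oO\to\BO$ is $\oG$,
so long exact sequences show that $\pi_k\widetilde F_g$ has order
$|\pi_{n+k}\oG|^g=|\pi^s_{n+k}|^g$. By Theorem~\ref{thm:HS}, it is a $p'$-group for
$1\le k\le N$.

For $g=0$ we find that $\widetilde F_0$ is contractible, so $\Phi_0\simeq F_0$. By Step~1,
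$\Phi_g$ is then simply connected and $F_0\to\Phi_g$ is $N$-connected. Both claims now follow from
the long exact sequence of \eqref{eq:fibre}.
\end{proof}

\begin{prop}\label{prop:fibre}
The map $F_0\to F_g$ is homologically $N$-connected, and $\pi_1P_g$ acts trivially on
$\Hp_j(F_g)$ for $j\le N$.
\end{prop}

\begin{proof}
Boundary connected sum gives a map $\mu\colon F_0\times F_g\to F_g$ that restricts to the
stabilisation map on the first factor and, up to homotopy, to the identity on the second. Let
$F_g'$ be the universal cover. The lift $F_0\times F_g'\to F_g'$ of $\mu$ is equivariant for
$\pi_1F_g$, which acts trivially on $F_0$. So this group fixes the image of
$\Hp_j(F_0)\to\Hp_j(F_g')$, and by Lemma~\ref{lem:fibre} this image is everything for $j\le N$.
Since $\pi_1F_g$ is a $p'$-group, we get $\Hp_j(F_g')\cong\Hp_j(F_g)$ for $j\le N$, and the first
claim follows from the same lemma.

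The map $\mu$ is induced on fibres by the sum $\cM_0\times\cM_g\to\cM_g$, which lies over the
equivalence $P_0\times P_g\to P_g$. It is thus equivariant up to homotopy for the monodromy of
$\pi_1P_g$, which again acts trivially on $F_0$. So $\pi_1P_g$ fixes the image of $\Hp_j(F_0)$ in
$\Hp_j(F_g)$, which gives the second claim.
\end{proof}

\section{Mapping classes and their action on homology}\label{sec:mcg}
We need only two facts about diffeomorphisms of $V_g$. Both also appear in \cite[§3]{Krannich},
from which we take the diffeomorphism $\sigma$. No prime is involved in this section.

\begin{lem}\label{lem:realise}\
\begin{enumerate}
\item We have $\cM_g=\BDiff_D^{\sfr}(V_g)$, and $G_g\to\GL_g(\bfZ)$ is surjective.
\item There is a $\sigma\in\Diff_D(V_g)$ that preserves $\ell$ up to homotopy relative to $D$ and
acts by $-1$ on $\oH_n(W_{g,1})$. In particular $-1\in G_g$.
\end{enumerate}
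\end{lem}

\begin{proof}
Let $\ell'$ be a stable framing that agrees with $\ell$ on $D$, and let $x_1,\dots,x_g$ be a basis
of $\oH_n(V_g)$. By general position, the $x_i$ are represented by disjoint embedded spheres in
the interior. Their normal bundles are stably trivial of rank $n+1$, hence trivial. As
$\pi_n\SO(n+1)\to\pi_n\SO$ is onto, we can thicken the spheres to disjoint embeddings of
$S^n\times D^{n+1}$ that pull $\ell'$ back to the standard framing, up to homotopy. Joining these
by $1$-handles to a collar of $D$ gives an embedding $V_g\to V_g$ relative to $D$ that is a
homotopy equivalence. Its complement is simply connected by general position, so it is an
$h$-cobordism on $W_{g,1}$ by excision and duality. By the $h$-cobordism theorem, the embedding is
isotopic to some $\varphi\in\Diff_D(V_g)$. This diffeomorphism sends the standard basis to
$(x_i)$, and $\varphi^*\ell'\simeq\ell$ relative to $D$, as this can be checked on the core
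spheres.

Varying $\ell'$ shows that $\BDiff_D^{\sfr}(V_g)$ is connected. Taking $\ell'=\ell$ shows that
$\pi_1\cM_g$ surjects onto $\Aut(\oH_n(V_g))$. The intersection form identifies $\oH_n(V_g)$
equivariantly with the dual $L_g^\vee$, so (i) follows.

For (ii) with $g=1$, negate the first coordinate in each factor of
$S^n\times D^{n+1}\subset\bfR^{n+1}\times\bfR^{n+1}$. This acts by $-1$ on $\oH_n(S^n\times S^n)$.
It is the restriction of a rotation of $\bfR^{2n+2}$ that preserves the normal vector field, so it
preserves the orientation and the homotopy class of $\ell$. After an isotopy it is the identity
near $D$, and it then preserves $\ell$ up to homotopy relative to $D$, since free and based homotopy
classes of maps to $\SO$ agree. For general $g$, take the boundary connected sum of $g$ copies.
\end{proof}

\begin{prop}\label{prop:linear}
The map $\oB G_\infty\to\BGL_\infty(\bfZ)$ is an integral homology isomorphism.
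\end{prop}

\begin{proof}
Let $U$ be the kernel of the surjection $G_\infty\to\GL_\infty(\bfZ)$. An element
$u\in U\cap G_g$ acts trivially on $L_g$, hence on $\oH_n(W_{g,1})/L_g\cong L_g^\vee$, so $u-1$
defines an element of $\Hom(L_g^\vee,L_g)=L_g\otimes L_g$. The assignment $u\mapsto u-1$ is an
injective homomorphism compatible with conjugation and stabilisation. It identifies $U$ with a
$\GL_\infty(\bfZ)$-submodule of $\bfZ^\infty\otimes\bfZ^\infty$.

We claim that $T(\bfZ^g)=U\cap(\bfZ^g\otimes\bfZ^g)$ is a subfunctor of the tensor square. Let
$f\colon\bfZ^g\to\bfZ^h$ be any linear map, and let
$i_1,i_2,i_3\colon\bfZ^g\to\bfZ^h\oplus\bfZ^g\oplus\bfZ^g\oplus\bfZ^g$ be the inclusions of the last
three summands. For $I\subset\{1,2,3\}$ put $f_I=f+\sum_{s\in I}i_s$. The third cross-effect of
the tensor square vanishes, that is,
\[\textstyle\sum_{I\subset\{1,2,3\}}(-1)^{|I|}\,f_I\otimes f_I=0.\]
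For $I\neq\varnothing$, the map $f_I$ is split injective, so it is the restriction of an element of
$\GL_\infty(\bfZ)$, and $f_I\otimes f_I$ maps $T(\bfZ^g)$ into $U$. The displayed identity shows
that the remaining term $f\otimes f$ does too, which proves the claim.

As $U$ is torsion-free abelian, $\oH_q(U)=\Lambda^qU=\operatorname{colim}_g\Lambda^qT(\bfZ^g)$.
Antisymmetrisation embeds $\Lambda^qT$ in the $2q$th tensor power, so Theorem~\ref{thm:Betley}
gives $\oH_*(\GL_\infty(\bfZ);\oH_q(U))=0$ for $q>0$. Now apply the Hochschild--Serre spectral
sequence.
\end{proof}

\section{Homotopy automorphisms and a sign}\label{sec:haut}
The diffeomorphism $\sigma$ of Lemma~\ref{lem:realise} acts on $\cA_g$ by conjugation. Call a
module with an action of $\sigma$ \emph{odd} if $\sigma+1$ acts nilpotently. Odd modules are closed
under submodules, quotients and extensions.

\begin{lem}\label{lem:sign}\
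\begin{enumerate}
\item The kernel of $\pi_0\cA_g\to\Aut(\oH_n(W_{g,1}))$ is a $p'$-group.
\item For $0<k<N$, the group $\pi_k(\cA_g)_{(p)}$ is odd, and it vanishes if moreover $k<n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $(V,W)=(V_g,W_{g,1})$, based at a point of $\partial D$. Up to homotopy, this pair is a wedge
of $g$ copies of $(S^n,S^n)$ and $g$ copies of $(D^{n+1},S^n)$. In particular $W\to V$ has a
homotopy section, so $\pi_{j+1}(V,W)\to\pi_j(W)$ is injective for all $j\geq1$.

Let $\cE$ be the space of based self-maps of $(V,W)$, based at the identity. The wedge
decomposition shows that restriction $\cE\to\Map_*(W,W)$ induces for all $k\ge0$ an injection
\[\pi_k\cE\cong\pi_{n+k}(W)^g\oplus\pi_{n+k+1}(V,W)^g\lra
\pi_{n+k}(W)^{2g}\cong\Hom(\pi_nW,\pi_{n+k}W).\]
Here and below, we identify the homotopy groups of a loop space at different base points by
translation, which is natural for loop maps. Restriction to $D$ is a fibration
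\[\cE\lra\Map_*\big((D,\partial D),(V,W)\big),\]
and $\cA_g$ is a union of components of its fibre over the inclusion. So we have exact sequences
\begin{equation}\label{eq:exact}
\pi_{2n+k+1}(V,W)\lra\pi_k\cA_g\lra\Hom(\pi_nW,\pi_{n+k}W),
\end{equation}
whose first term is a subgroup of $\pi_{2n+k}(W)$. For $k=0$, exactness means that the kernel in
(i) is an orbit of the first term. Since $\sigma$ fixes $D$, it acts on the fibration, by
conjugation on $\cE$ and by postcomposition on the base. Hence \eqref{eq:exact} is equivariant,
where $\sigma$ acts by $\sigma_*$ on the first term and by $f\mapsto\sigma_*f\sigma_*^{-1}$ on the
last.

Now let $0\le k<N$. Then $2n+k<n+2p-3$, so Theorem~\ref{thm:HS} applies to both outer terms. As
$\sigma$ acts by $-1$ on $\pi_nW$, it acts by $(-1)^r$ on Whitehead products of $r$ classes.
\begin{itemize}
\item We have $2n\le2n+k\le4n-5$. The only number $r(n-1)+1$ in this interval has $r=3$. So
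$\pi_{2n+k}(W)_{(p)}$ vanishes unless $k=n-2$, and then $\sigma$ acts by $(-1)^3$.
\item For $k>0$ we have $n<n+k\le3n-5$, and the only possibility is $r=2$. So the last term of
\eqref{eq:exact} vanishes $p$-locally unless $k=n-1$, and then $\sigma$ acts by $(-1)^2\cdot(-1)$.
\end{itemize}
This proves (ii). For $k=0$, the first point shows that the finitely generated group $\pi_{2n}(W)$
is a $p'$-group. The order of the kernel in (i) divides the order of this group, which proves (i).
\end{proof}

\begin{prop}\label{prop:haut}
The map $P_g\to\oB G_g$ is homologically $(N+1)$-connected.
\end{prop}

\begin{proof}
Let $Y$ be the universal cover of $P_g$. For $j\geq 2$ we have $\pi_jY=\pi_{j-1}\cA_g$, on which
$\sigma\in\pi_1P_g$ acts by conjugation. By Lemma~\ref{lem:sign}, the group $\pi_j(Y)_{(p)}$ is odd
for $j\le N$, and $Y_{(p)}$ is $\min(N,n-2)$-connected.

The Hurewicz map $\pi_j(Y)_{(p)}\to\Hp_j(Y)$ is onto for $0<j\le N$. This is clear if $N\le n-2$.
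Otherwise $Y_{(p)}$ is $(n-2)$-connected. Then $\pi_j(Y_{(p)})\to\pi^s_j(Y_{(p)})$ is onto for
$j\le2n-3$ by Freudenthal's theorem, and $\pi_j^s(Y_{(p)})\to\Hp_j(Y)$ is onto for $0<j\le n+2p-4$
by Theorem~\ref{thm:HS}\,(i) and the Atiyah--Hirzebruch spectral sequence. Both bounds exceed $N$.
Thus $\Hp_j(Y)$ is odd for $0<j\le N$.

The homotopy fibre of $P_g\to\oB G_g$ is $Y/\Gamma$, where $\Gamma=\ker(\pi_1P_g\to G_g)$ is a
$p'$-group by Lemma~\ref{lem:sign}. So $A_j=\Hp_j(Y/\Gamma)$ is a quotient of $\Hp_j(Y)$, and is
odd for $0<j\le N$. On $A_j$, the element $\sigma$ acts through the central element $-1\in G_g$,
and the action of a central element on the coefficients induces the identity on group homology.
Hence $\sigma+1$ induces multiplication by $2$ on $\oH_*(G_g;A_j)$. It is also nilpotent and $p$ is
odd, so $\oH_*(G_g;A_j)=0$ for $0<j\le N$. The claim follows from the Serre spectral sequence.
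\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}
We prove the following slightly more precise statement.

\begin{thm}\label{thm:technical}
For $n>3$ there is a nilpotent space $X$ with maps
\[\BC(D^{2n})\overset{\phi}{\lra}X\overset{\psi}{\longleftarrow}\Omega_0^{\infty+1}\oK(\bfZ)\]
such that, for every prime $p$, the map $\phi$ is $p$-locally $\min(2n-4,2p-4-n)$-connected and the
map $\psi$ is $p$-locally $\min(2n,2p-4)$-connected.
\end{thm}

\begin{proof}
\emph{The zig-zag.} Put $K=\Omega_0^\infty\oK(\bfZ)=\BGL_\infty(\bfZ)^+$, and let $\beta$ be the
composition
\[P_\infty\lra\oB G_\infty\lra\BGL_\infty(\bfZ)\lra K.\]
Theorem~\ref{thm:BP} and Lemma~\ref{lem:realise} give a homology isomorphism
$\alpha\colon\cM_\infty\to Q$. Since $K$ is an $H$-space, obstruction theory extends
$\cM_\infty\to P_\infty\to K$ along $\alpha$ to a map $\kappa\colon Q\to K$. Writing $X$ for its
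homotopy fibre, we obtain a map of fibre sequences
\begin{equation}\label{eq:comparison}
\begin{tikzcd}
F_\infty\rar\dar&\cM_\infty\rar\dar{\alpha}&P_\infty\dar{\beta}\\
X\rar&Q\rar{\kappa}&K.
\end{tikzcd}
\end{equation}
By Lemma~\ref{lem:realise}, $\kappa$ is onto on $\oH_1=\pi_1$, so $X$ is connected. It is
nilpotent because $Q$ is \cite[Prop.\,4.4.1]{MayPonto}. Let $\phi$ be the composition
$\BC(D^{2n})\simeq F_0\to F_\infty\to X$, and let $\psi\colon\Omega_0K\to X$ be the connecting map
of the lower row. None of this depends on a prime.

\emph{The map $\psi$.} There is nothing to show for $p=2$, so let $p$ be odd. As $\oO/\oO(2n+1)$ is
$2n$-connected, we have $\pi_jQ=\pi_j^s$ for $0<j\le2n$. By Theorem~\ref{thm:HS}, $Q_{(p)}$ is
$\min(2n,2p-4)$-connected, and the claim follows from the long exact sequence of the lower row.

\emph{The map $\phi$.} We may assume $N\ge1$. Replace the lower row of \eqref{eq:comparison} by its
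$p$-localisation, which is again a fibre sequence. Its base $K_{(p)}$ is simply connected, because
$K_1(\bfZ)=\bfZ/2$. Let $Z\to P_\infty$ be the pullback of $Q_{(p)}\to K_{(p)}$ along $\beta$.

By Propositions~\ref{prop:linear} and~\ref{prop:haut}, $\beta$ is homologically $(N+1)$-connected.
The same then holds for $Z\to Q_{(p)}$, by the relative Serre spectral sequence
\[\oH_i\big(K_{(p)},P_\infty;\Hp_j(X)\big)\Longrightarrow\Hp_{i+j}(Q_{(p)},Z),\]
whose coefficients are untwisted. The composition $\cM_\infty\to Z\to Q_{(p)}$ is an isomorphism on
$\Hp_*$, so $\Hp_j(Z,\cM_\infty)=0$ for $j\le N$. Now consider the spectral sequence
\[\oH_i\big(P_\infty;\Hp_j(X_{(p)},F_\infty)\big)\Longrightarrow\Hp_{i+j}(Z,\cM_\infty).\]
Suppose that $A=\Hp_j(X_{(p)},F_\infty)$ is nonzero for some $j\le N$, and take $j$ minimal. The
coinvariants of $A$ under $\pi_1P_\infty$ are then $\Hp_j(Z,\cM_\infty)=0$, so $A=JA$ for the
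augmentation ideal $J$. But $A$ sits in an exact sequence
\[\Hp_j(X)\lra A\lra\Hp_{j-1}(F_\infty)\]
whose outer terms have trivial action: the first because $K_{(p)}$ is simply connected, the last by
Proposition~\ref{prop:fibre}. So $A=J^2A=0$, a contradiction.

Thus $F_\infty\to X$ is homologically $N$-connected, and by Proposition~\ref{prop:fibre} so is
$\phi$. As $\BC(D^{2n})$ is simply connected, this gives $\Hp_1(X)=0$, so the nilpotent space
$X_{(p)}$ is simply connected too. By Whitehead's theorem, $\phi$ is $p$-locally $N$-connected.
\end{proof}

Since $\min(2n,2p-4)\ge\min(2n-4,2p-4-n)$, this proves Theorem~\ref{thm:main}.

\end{document}
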